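\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Vir}{\operatorname{Vir}}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}

\begin{document}
\title[Induced weight modules]{Induced weight modules over the Virasoro algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\ge2$, the elements $d_{kn}$ and $C$ span a copy of the
Virasoro algebra inside the Virasoro algebra. We find necessary and
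sufficient conditions for a simple highest weight module over this copy
to induce to a simple module. Outside a countable set of rational central
charges, this happens exactly when the highest weight module is not a
Verma module. We solve the same problem for the simple tensor product
modules of Zhang and of Chen, Guo and Zhao. The result is a new kind of
simple weight module, present at every central charge. Unlike the simple
weight modules in the earlier literature, these modules grow faster than
Verma modules, and their growth comes arbitrarily close to the largest
possible. The proofs use a shifting technique in several variables and
the Feigin--Fuchs description of Verma modules.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Z$, $\Z_+$, $\N$ and $\C$ stand for the integers, the
nonnegative integers, the positive integers and the complex numbers.

The Virasoro algebra $\Vir$ has a basis consisting of $d_n$, $n\in\Z$,
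and a central element $C$, with
$$
[d_m,d_n]=(n-m)d_{m+n}+\delta_{m,-n}\frac{m^3-m}{12}C.
$$
We write $U=U(\Vir)$ and $\Vir_\pm=\sum_{i\in\N}\C d_{\pm i}$. A
\textbf{weight module} is a module on which $d_0$ is diagonalizable.

By theorems of Mathieu \cite{M} and of Mazorchuk and Zhao \cite{MZ1}, a
simple weight module with a nonzero finite dimensional weight space is a
highest weight module, a lowest weight module or a module of the
intermediate series. Much less is known about the other simple weight
modules. Zhang \cite{Z} found the first examples among tensor products of
highest weight modules with intermediate series modules. Chen, Guo and
Zhao \cite{CGZ} determined which of these tensor products are simple, and
Radobolja \cite{R} related the question to fusion rules. Further families
are due to Conley and Martin \cite{CM}, to Liu, L\"u and Zhao \cite{LLZ},
and to L\"u and Zhao \cite{LZ}.

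All these modules have one feature in common. Each is a subquotient of the
tensor product of a highest or lowest weight module, possibly trivial,
with a module of polynomial growth. In particular none grows faster than a
Verma module. We have found no simple weight module of another kind in the
literature, and any attempt at a classification has to ask whether one
exists. We show that such modules exist at every central charge.

The construction is induction from a subalgebra. Simple non-weight modules
have been obtained in this way from subalgebras that contain a subspace of
finite codimension in $\Vir_+$; see \cite{MZ2,MW,OW}. Our subalgebras are
much smaller, and one would expect the induced modules to have many
submodules. It turns out that one singular vector is usually enough to
remove all of them.

We now fix notation, following \cite{CGZ}. The module $V_{\alpha,\beta}$
has a basis $v_n$, $n\in\Z$, with $Cv_n=0$ and
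$d_mv_n=(\alpha+n+m\beta)v_{m+n}$. The simple \textbf{intermediate series}
modules are the modules $V'_{\alpha,\beta}$ with
$0\le\operatorname{Re}\alpha<1$ and $\beta\ne1$, where
$V'_{0,0}=V_{0,0}/\C v_0$ and $V'_{\alpha,\beta}=V_{\alpha,\beta}$
otherwise. The \textbf{Verma module} $M(c,h)$ is freely generated by a
vector $u$ with $\Vir_+u=0$, $d_0u=hu$ and $Cu=cu$. Its maximal submodule
is $J(c,h)$ and its simple quotient is $V(c,h)$. By \cite{FF}, $J(c,h)$ is
generated by $Q_1u$ and $Q_2u$ for some homogeneous
$Q_1,Q_2\in U(\Vir_-)$. These may coincide, and we take $Q_1\neq0$ unless
$M(c,h)$ is simple. We call $V(c,h)$ \textbf{minimal} if
$$
c=c_{p,q}=1-\frac{6(p-q)^2}{pq},\qquad h=\frac{(p-q)^2-(rq-sp)^2}{4pq}
$$
for coprime integers $p,q\ge2$ and integers $0<r<p$, $0<s<q$. The trivial
module is minimal, with $\{p,q\}=\{2,3\}$.

For $n\in\Z$, let $\varphi_n$ be the linear form on $U(\Vir_-)$ given by
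$$
\varphi_n(d_{-i_r}\cdots d_{-i_1})
=\prod_{j=1}^r(i_j\beta-\alpha-n-i_1-\dots-i_j).
$$
Theorem 1 of \cite{CGZ} states that $V(c,h)\ot V'_{\alpha,\beta}$ is
simple if and only if $\varphi_n(Q_1)=\varphi_n(Q_2)=0$ has no solution
$n\in\Z$, where $n=0$ is ignored if $\alpha=\beta=0$. It also shows that
this tensor product has a unique simple submodule whenever
$V(c,h)\ne M(c,h)$.

For $k\in\N$ there is a well known embedding $\iota_k:\Vir\to\Vir$,
$$
\iota_k(d_n)=\frac1kd_{kn}-\delta_{n,0}\frac{k^2-1}{24k}C,\qquad
\iota_k(C)=kC,
$$
and $\iota_k\iota_l=\iota_{kl}$. Let $Z^{[k]}$ denote the restriction of a
module $Z$ along $\iota_k$. For a module $V$, define the \textbf{induced
module}
$$
I_k(V)=U\ot_{U(\iota_k(\Vir))}V,
$$
where $\iota_k(x)$ acts on $V$ as $x$. The functor $I_k$ is exact and
$I_kI_l=I_{kl}$. If $V$ is a weight module of central charge $c$, then
$I_k(V)$ is a weight module of central charge $c/k$. For $k\ge2$ its
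nonzero weight spaces are infinite dimensional. Our main result is the
following.

\begin{thm}\label{main}
Let $k\ge2$ and $V=V(c,h)$.
\begin{enumerate}[(a)]
\item $I_k(V)$ is simple if and only if $V\ne M(c,h)$ and there is no
prime $l\mid k$ and minimal module $Z$ such that $V$ embeds in $Z^{[l]}$.
\item Suppose that $c/l$ is not of the form $c_{p,q}$ for any prime
$l\mid k$. Then $I_k(V)$ is simple if and only if $M(c,h)$ is not simple.
\item Suppose that $V$ is nontrivial and that, for each prime $l\mid k$,
at least one of the modules $V\ot V_{a/l,-1}$, $0<a<l$, is simple. Then
$I_k(V)$ is simple.
\end{enumerate}
\end{thm}

For given $c$, $h$ and $k$, the condition in (a) is a finite computation.
There are only finitely many candidates for $Z$. In each, one asks whether
a single finite dimensional weight space contains a nonzero vector killed
by the images of $d_1,d_2,Q_1,Q_2$ under $\iota_l$. This does happen for
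some nontrivial $V$; see Example \ref{LY}.

The simple modules of \cite{Z,CGZ} can be induced as well.

\begin{thm}\label{tensor}
Let $k\ge2$, let $V=V(c,h)$, and let $S$ be a simple submodule of
$V\ot V'_{\alpha,\beta}$. Then $I_k(S)$ is simple if and only if $I_k(V)$
is simple and $(\alpha,\beta)$ is none of the pairs $(a/k,-1)$, $0<a<k$.
\end{thm}

\begin{thm}\label{iso}
Let $V,V'$ be simple highest weight modules and $k,k'\in\N$. Then
$I_k(V)\cong I_{k'}(V')$ if and only if $k=k'$ and $V\cong V'$.
\end{thm}

To measure growth, give $d_i$ the size $\max(|i|,1)$ and $C$ the size $0$.
Let $U_n$ be the span of the products of total size at most $n$. For a
module $X=Ux$ on which $C$ is a scalar, put
$$
\gamma(X)=\limsup_{n\to\infty}\frac{3\,(\log\dim U_nx)^2}{2\pi^2n}.
$$
This does not depend on the generator $x$, and it equals $1$ for Verma
modules.

\begin{thm}\label{growth}
\begin{enumerate}[(a)]
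\item Every simple weight module has $\gamma\le2$. The simple weight
modules of \cite{M,Z,CM,CGZ,LLZ,LZ} have $\gamma\le1$.
\item Let $k\ge2$ and let $V=V(c,h)$ be nontrivial. Then
$\gamma(I_k(V))=2-\frac1k$ if $V$ is not minimal, and
$\gamma(I_k(V))=2-\frac1k-\frac6{kpq}$ if $V$ is minimal with
$c=c_{p,q}$. In both cases $\gamma(I_k(V))>1$.
\item For every $c\in\C$, the supremum of $\gamma$ over the simple weight
modules of central charge $c$ is $2$.
\end{enumerate}
\end{thm}

In this sense the modules $I_k(V)$ are Virasoro counterparts of Stafford's
non-holonomic simple modules over Weyl algebras \cite{S}.

Sect.~2 contains the proof of Theorem \ref{main}. From a proper submodule
of $I_k(V)$ we extract a relation in several variables. A shortest such
relation becomes a linear recurrence over a field of rational functions,
and the recurrence produces a highest weight module that contains $V$.
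Theorem \ref{tensor} is proved in Sect.~3, and Theorems \ref{iso} and
\ref{growth} in Sect.~4. Sect.~5 gives examples.

Several ingredients have precedents. Acting by $d_m$ with $m$ large, so
that only the intermediate series factor moves, is the device of
\cite{Z,CGZ}, and Lemma \ref{shift} is a version of it in several
variables. Finite differences like \eqref{pair} were used in
\cite{LLZ,BF}. Operators that act separately on the letters of a PBW
monomial appear in the work of Iyudu and Sierra \cite{IS} and of Pham and
Tan \cite{PT} on two-sided ideals. Lemma \ref{split} is the Virasoro form
of a splitting found by Li \cite{Li} for affine Lie algebras.

\section{Simplicity}

We begin with two facts about highest weight modules. Put
$\m=\sum_{i\ge2}\C d_{-i}$.

\begin{lem}\label{free}
Let $Z$ be a simple highest weight module that is not minimal. Then
$xz\ne0$ for all nonzero $x\in U(\m)$ and $z\in Z$.
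\end{lem}

\begin{proof}
Since $U(\m)$ is a domain, it suffices to embed $Z=V(c,h)$ in a free
$U(\m)$-module. We use the structure of Verma modules from \cite{FF}; see
also \cite[Theorems 3.1 and A]{A} and \cite[Chapters 5 and 6]{IK}.

We have $U(\Vir_-)=\bigoplus_iU(\m)d_{-1}^i$. Up to a scalar, a singular
vector of level $n$ has the form $Qu$, where $Q$ is monic of degree $n$ in
$d_{-1}$. So a Verma module is free over $U(\m)$, and so is its quotient
by the submodule generated by one singular vector. This settles the case
where $J(c,h)$ needs at most one generator.

If $J(c,h)$ needs two generators, then $M=M(c,h)$ lies in an embedding
diagram of braid type. The Verma modules of this diagram come in pairs,
apart from one. The unpaired module is the largest one and has a minimal
simple quotient if $c<1$; it is the smallest one and is simple if $c>25$.
Hence $M$ has a partner $M'$. The two lie in a larger Verma module
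$\widehat M$ and have the same maximal submodule, so that
$M\cap M'=J(c,h)$. Thus $Z$ embeds in $\widehat M/M'$, which is free over
$U(\m)$.
\end{proof}

A module is \textbf{smooth} if each of its vectors is killed by $d_n$ for
all large $n$.

\begin{lem}\label{smooth}
If $V(c,h)$ embeds in $Y^{[l]}$ for a smooth module $Y$, then it embeds in
$Z^{[l]}$ for a simple highest weight module $Z$.
\end{lem}

\begin{proof}
The image $y$ of $u$ is an eigenvector of $C$ and $d_0$. Let $Z$ be a
simple quotient of $Uy$. It is a smooth weight module in which $y$ has
nonzero image, so $V(c,h)$ embeds in $Z^{[l]}$. By \cite[Theorem 2 and its
proof]{MZ2}, a simple smooth module is either a highest weight module or
contains a simple $(\C d_0+\Vir_+)$-module on which some $d_r$, $r\ge1$,
is injective. The second case cannot occur in a weight module. Indeed, for
a weight vector $z$ of that submodule, $d_rz$ would generate a nonzero
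$(\C d_0+\Vir_+)$-submodule not containing $z$.
\end{proof}

For the rest of the section, fix $k\ge2$ and $V=V(c,h)$. Write $I=I_k(V)$
and $D_m=\iota_k(d_m)$, so that $D_m$ acts on $V\subset I$ as $d_m$. For
$0<a<k$ let $\p_a=\sum_n\C d_{a+kn}$, and let $\p=\bigoplus_a\p_a$. We
have
$$
[D_m,d_{a+kn}]=\Big(\frac ak+n-m\Big)d_{a+k(m+n)}.
$$
So, under the operators $D_m$, the space $\p_a$ is the module
$V_{\alpha_a,\beta_a}$ with $(\alpha_a,\beta_a)=(a/k,-1)$.

For $e\in\Z_+$ put $P_e=\p^{\ot e}$. The map
$$
\mu:P_e\ot V\to I,\qquad x_1\ot\dots\ot x_e\ot v\mapsto x_1\cdots x_ev,
$$
commutes with all $D_m$. The symmetric group $\Sy_e$ permutes the factors
of $P_e$, and the PBW theorem shows that $\mu$ gives an isomorphism
\begin{equation}\label{pbw}
\bigoplus_{e\ge0}P_e^{\Sy_e}\ot V\cong I^{[k]}.
\end{equation}
Thus $I$ is assembled from tensor products of $V$ with intermediate series
modules.

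Let $w_i$ be the operator on $P_e$ that replaces $d_n$ by $d_{n+k}$ in the
$i$-th factor. Put $R_e=\C[w_1,\dots,w_e]$ and
$A_e=\C[w_1^{\pm1},\dots,w_e^{\pm1}]$, and let $K_e$ be their field of
fractions. Then $P_e$ is a free $A_e$-module with basis
$\ve_\ba=d_{a_1}\ot\dots\ot d_{a_e}$, where $\ba=(a_1,\dots,a_e)$ and
$0<a_i<k$. With $\partial_i=\partial/\partial w_i$, we have
\begin{equation}\label{action}
\begin{split}
D_m(g\ve_\ba\ot v)&=(\Lambda_m^\ba g)\ve_\ba\ot v+g\ve_\ba\ot d_mv,\\
\Lambda_m^\ba&=\sum_{i=1}^ew_i^m(w_i\partial_i+\alpha_{a_i}+m\beta_{a_i}).
\end{split}
\end{equation}

\begin{lem}\label{nonzero}
If $e\ge1$ and $0\ne f\in P_e\ot V$, then $D_mf\ne0$ for all large $m$.
\end{lem}

\begin{proof}
For large $m$ the second term in \eqref{action} vanishes. So it is enough
to show that $\Lambda_m^\ba g\neq0$ for $0\ne g\in A_e$ and large $m$. For
such $m$ the $e$ summands of $\Lambda^\ba_mg$ have no monomial in common.
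Each is nonzero because $a_i/k\notin\Z$.
\end{proof}

The next lemma turns one vector of a submodule into a whole ideal of
relations.

\begin{lem}\label{shift}
Let $N$ be a submodule of $I$ containing $\sum_{s=0}^e\mu(f_s)$, where
$e\ge1$ and $f_s\in P_s^{\Sy_s}\ot V$. Then there is a nonzero $F\in R_e$
such that $\mu(Fgf_e)\in N$ for all $g\in R_e$.
\end{lem}

\begin{proof}
Choose $n\in\N$ so large that $(w_1\cdots w_e)^nf_e$ involves no negative
powers, and that every $d_m$ with $m\ge n$ kills the finitely many vectors
of $V$ occurring in $f_0,\dots,f_e$. Take $e$ pairs of variables
$(x_i,y_i)$, and define a linear map $\Theta$ from the polynomials in them
to $U$ by
$$
\Theta(x_1^{i_1}y_1^{j_1}\cdots x_e^{i_e}y_e^{j_e})
=D_{i_1}D_{j_1}\cdots D_{i_e}D_{j_e}.
$$
For $g\in R_e$ put
\begin{equation}\label{G}
\begin{split}
G={}&g(x_1,\dots,x_e)\prod_i(x_iy_i)^n(x_i-y_i)^2\\
&\times\prod_{i<j}\big((x_i-x_j)(x_i-y_j)(y_i-x_j)(y_i-y_j)\big)^{2e+1}.
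\end{split}
\end{equation}
By the choice of $n$, the element $\Theta(G)$ acts on $f_s$ through $P_s$
alone. By the Leibniz rule this action is a sum of operators
$\Theta_\pi(G)$. Here $\pi$ runs over the maps from the set of $2e$
variables to $\{1,\dots,s\}$, and records the tensor factor on which each
$D$ acts.

Fix $\pi$ and a vector $b=d_{\nu_1}\ot\dots\ot d_{\nu_s}\in P_s$. If $G_0$
is a monomial, then $\Theta_\pi(G_0)b$ is obtained by substituting
$w_{\pi(z)}$ for each variable $z$ in $G_0$, applying the result to $b$,
and multiplying by a polynomial of degree at most $2e$ in the exponents of
$G_0$. Hence
$$
\Theta_\pi(G)b=(\delta G)\big|_{z=w_{\pi(z)}}\,b
$$
for a differential operator $\delta$ of order at most $2e$. By \eqref{G},
this is zero whenever $\pi$ sends variables from two different pairs to
the same factor. There are $e$ pairs, so $\Theta(G)f_s=0$ for $s<e$. For
$s=e$, the only maps that remain are those with
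$\pi(x_i)=\pi(y_i)=\sigma(i)$ for some $\sigma\in\Sy_e$.

In $V_{\alpha,\beta}$ a direct computation gives
\begin{equation}\label{pair}
(d_{i+2}d_j-2d_{i+1}d_{j+1}+d_id_{j+2})v_\nu
=2\beta(1-\beta)v_{\nu+i+j+2}.
\end{equation}
For $\beta=-1$ the constant is $-4$. Expand $G/\prod_i(x_i-y_i)^2$ in
monomials and apply \eqref{pair} to each pair. With
$\Delta=\prod_{i<j}(w_i-w_j)$ and $F=(w_1\cdots w_e)^{2n+2}\Delta^{8e+4}$,
we get
$$
\Theta(G)f_e=(-4)^e\sum_{\sigma}F\,g(w_{\sigma(1)},\dots,w_{\sigma(e)})f_e
=(-4)^e\sum_\sigma\sigma(Fgf_e),
$$
because $F$ and $f_e$ are symmetric.

Finally, for $i,j\ge0$ we have
$[d_{a+ki},d_{a'+kj}]=(a'-a+k(j-i))d_{a+a'+k(i+j)}$. For fixed $i+j$ this
is of degree one in $i$, so its second difference vanishes. Therefore
$\mu$ is unchanged by adjacent transpositions, and so by all of $\Sy_e$,
on the subspace $\sum_\ba\Delta^2R_e\ve_\ba\ot V$. This subspace contains
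$Fgf_e$. Applying $\Theta(G)$ to the given vector of $N$ thus yields
$(-4)^ee!\,\mu(Fgf_e)$.
\end{proof}

Now let $N$ be a submodule of $I$ and put $X=I/N$. A \textbf{germ} is a
$\C$-linear map from a nonzero ideal of $R_e$ to $X$, two maps being
identified if they agree on some nonzero ideal. Let $X_e$ be the space of
germs; in particular $X_0=X$. If $\chi$ is a germ and $\Lambda$ is a
differential operator with coefficients in $K_e$, then
$\chi\circ\Lambda$ is again a germ. This is because, given a nonzero
ideal, $\Lambda$ maps some other nonzero ideal into it. Composition with
multiplication operators makes $X_e$ a vector space over $K_e$. The
algebra $\Vir$ acts on the values of germs, and this action is
$K_e$-linear.

Put $T_e=K_e\ot_{A_e}P_e\ot V$, with $D_m$ acting by \eqref{action}.
Define a $K_e$-linear map
$$
\Phi_e:T_e\to X_e,\qquad \Phi_e(f)(g)=\mu(gf)+N,
$$
where $g$ lies in an ideal that clears the denominators of $f$. For
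$\xi_m=\sum_iw_i^{m+1}\partial_i$ we have $D_m(gf)=(\xi_mg)f+gD_mf$. Hence
$$
D_m\Phi_e(f)=\Phi_e(f)\circ\xi_m+\Phi_e(D_mf),
$$
so $\ker\Phi_e$ is stable under every $D_m$.

\begin{lem}\label{sep}
If $\ker\Phi_e\ne0$, then $\ker\Phi_e$ contains $\ve_\ba\ot V$ for some
$\ba$.
\end{lem}

\begin{proof}
Fix a basis $\{u_s\}$ of $V$. Choose a nonzero
$f=\sum f_{\bb,s}\,\ve_\bb\ot u_s$ in $\ker\Phi_e$ with as few nonzero
coefficients as possible, and scale it so that some $f_{\ba,s_0}=1$. For
large $m$, the element $D_mf-(\Lambda_m^\ba1)f$ of the kernel has fewer
nonzero coefficients, so it is zero. That is,
$$
\sum_iw_i^m\big(w_i\partial_i+\alpha_{b_i}-\alpha_{a_i}
+m(\beta_{b_i}-\beta_{a_i})\big)f_{\bb,s}=0
$$
for all $\bb$, all $s$ and all large $m$. The sequences $w_i^m$ and
$mw_i^m$, with $m$ large, are linearly independent over $K_e$. So if
$f_{\bb,s}\ne0$, then for all $i$
$$
\beta_{b_i}=\beta_{a_i},\qquad
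w_i\partial_if_{\bb,s}=(\alpha_{a_i}-\alpha_{b_i})f_{\bb,s}.
$$
The eigenvalues of $w_i\partial_i$ on $K_e$ are integers, and the pairs
$(\alpha_a+\Z,\beta_a)$ are distinct. Hence $\bb=\ba$ and $f_{\bb,s}$ is a
constant. Thus $f=\ve_\ba\ot v$ with $v\ne0$. By \eqref{action}, the
vectors $v$ with $\ve_\ba\ot v\in\ker\Phi_e$ form a submodule of $V$,
which must be all of $V$.
\end{proof}

Let $K\supseteq\C$ be a field. A sequence $(s_n)_{n\in\Z}$ in a $K$-vector
space is \textbf{recurrent} if there is a nonzero polynomial
$F=\sum F_it^i\in K[t]$ with $\sum_iF_is_{n+i}=0$ for all $n$. It is
\textbf{eventually recurrent} if this holds for all large $n$. We may
assume $F_0\neq0$, so the recurrence can be run in both directions. Hence
an eventually recurrent sequence agrees for large $n$ with exactly one
recurrent sequence, which we call its \textbf{recurrent part}. The terms
of the recurrent part are $K$-linear combinations of the $s_n$.

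Both classes of sequences are closed under sums, shifts and $K$-linear
maps. They are closed under $s_n\mapsto ns_n$, as one sees by replacing
$F$ with $F^2$. They are also closed under $s_n\mapsto s_{ln}$ for
$l\in\N$, since $F$ divides a nonzero polynomial in $t^l$.

\begin{lem}\label{split}
Let $\Vir$ act $K$-linearly on a $K$-vector space. Let $Y$ be the set of
vectors $y$ for which $(d_ny)_n$ is eventually recurrent, and let
$(\rho_ny)_n$ be the recurrent part. Then $Y$ is a submodule, and the
operators $d_n-\rho_n$ and $C$ make $Y$ into a smooth module $Y^\circ$.
\end{lem}

\begin{proof}
Fix $m$ and $y\in Y$. For large $n$ we have
$d_nd_my=d_md_ny+(m-n)d_{m+n}y$. Hence $d_my\in Y$, and the $\rho_n$ are
$K$-linear operators on $Y$ that commute with $C$. Taking recurrent parts
with respect to $n$ gives
$$
[d_m,\rho_n]=(n-m)\rho_{m+n}\qquad(m,n\in\Z).
$$
Now fix $n$ and take recurrent parts with respect to $m$. We get
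$[\rho_m,\rho_n]=(n-m)\rho_{m+n}$. Therefore
$$
[d_m-\rho_m,d_n-\rho_n]=[d_m,d_n]-(n-m)\rho_{m+n},
$$
which is the Virasoro relation. Smoothness holds by the definition of
$\rho_n$.
\end{proof}

\begin{prop}\label{key}
Suppose that $I$ has a nonzero submodule $N$ with $N\cap V=0$. Then $V$
embeds in $Z^{[l]}$ for some prime $l\mid k$ and some simple highest
weight module $Z$.
\end{prop}

\begin{proof}
We have $\ker\Phi_0=N\cap V=0$. By \eqref{pbw} and Lemma \ref{shift},
$\ker\Phi_e\ne0$ for some $e\ge1$. Take the smallest such $e$. By Lemma
\ref{sep}, $\ker\Phi_e$ contains $\ve_\ba\ot V$ for some $\ba$. Write
$\ba=(a,\bb)$, where $\bb$ has length $e-1$. Call the first variable $w$,
and rename the others $w_1,\dots,w_{e-1}$. Put $K=K_{e-1}$ and
$$
\psi:V\to X_{e-1},\qquad \psi(v)=\Phi_{e-1}(\ve_\bb\ot v).
$$
By the minimality of $e$, the map $\psi$ is injective.

\smallskip
\emph{Step 1: a recurrence.} Fix $v\in V$. Since
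$\Phi_e(\ve_\ba\ot v)=0$, there is a nonzero $F=\sum F_iw^i$, with
$F_i\in R_{e-1}$, such that
$$
\mu(Fw^ng\,\ve_\ba\ot v)
=\sum_id_{a+k(n+i)}\,\mu(F_ig\,\ve_\bb\ot v)\in N
$$
for all $n\ge0$ and $g\in R_{e-1}$. In $X_{e-1}$ this reads
\begin{equation}\label{rec}
\sum_iF_i\,d_{a+k(n+i)}\psi(v)=0\qquad(n\ge0).
\end{equation}
Identify $K\ot\Vir_+$ with $tK[t]$ by $d_n\mapsto t^n$. The bracket
becomes $[f,g]=t(fg'-f'g)$. The annihilator $\mathfrak a$ of $\psi(v)$ in
$tK[t]$ is a Lie subalgebra over $K$. By \eqref{rec} it contains
$f_0K[t^k]$, where $f_0=t^aF(t^k)$. The identity
$$
[f,t^kg]-[t^kf,g]=2k\,t^kfg
$$
shows by induction that $\mathfrak a$ contains $f_0^i\,t^{k(i-1)}K[t^k]$
for all $i\ge1$. Let $j=\gcd(a,k)$. Every multiple of $j$ is congruent
modulo $k$ to $ai$ for some $1\le i\le k$. Hence
$F(t^k)^kt^{jn}\in\mathfrak a$ for all large $n$. In other words, the
sequence $(d_{jn}\psi(v))_n$ is eventually recurrent over $K$.

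\smallskip
\emph{Step 2: a smooth module.} Apply Lemma \ref{split} to the module
$X_{e-1}^{[j]}$. By Step 1, $\psi(V)\subseteq Y$. Put $k'=k/j$, so that
$k'>1$. The element $\iota_{k'}(d_m)$ acts on $Y$ as $D_m$, and on
$Y^\circ$ as $D_m-\frac1{k'}\rho_{k'm}$. By \eqref{action},
\begin{equation}\label{cov}
D_m\psi(v)=\psi(v)\circ\Lambda_m^\bb+\psi(d_mv)\qquad(m\in\Z).
\end{equation}
We can write
$\Lambda_m^\bb=\sum_i(w_i\partial_i+\alpha_{b_i}+m(\beta_{b_i}-1))\circ w_i^m$.
So $\psi(v)\circ\Lambda_m^\bb$ has the form $\sum_iw_i^m(y_i+my_i')$, with
$y_i,y_i'\in X_{e-1}$ independent of $m$. It is therefore a recurrent
sequence in $m$. The sequence $\frac1{k'}\rho_{k'm}\psi(v)$ is recurrent
too. For large $m$ both are equal to $D_m\psi(v)$, because $d_mv=0$. Hence
they are equal for every $m\in\Z$, and \eqref{cov} becomes
$$
\Big(D_m-\frac1{k'}\rho_{k'm}\Big)\psi(v)=\psi(d_mv).
$$
Thus $\psi$ embeds $V$ in $(Y^\circ)^{[k']}$, where we now regard
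$Y^\circ$ as a module over $\C$. Choose a prime $l\mid k'$ and apply Lemma
\ref{smooth} to the smooth module $(Y^\circ)^{[k'/l]}$.
\end{proof}

\noindent\textbf{\emph{Proof of Theorem \ref{main}.}}
We first show that $I$ fails to be simple if and only if
\begin{equation}\label{star}
\begin{split}
&V\text{ embeds in }Z^{[l]}\text{ for some prime }l\mid k\\
&\text{and some simple highest weight module }Z.
\end{split}
\end{equation}
Since $V$ is simple and generates $I$, a proper submodule of $I$ meets $V$
trivially. So one direction is Proposition \ref{key}. Conversely, an
embedding as in \eqref{star} gives a nonzero homomorphism $I_l(V)\to Z$.
It kills the nonzero vectors $d_{1+ln}u$ for large $n$. So $I_l(V)$ is not
simple, and neither is $I=I_{k/l}(I_l(V))$.

(a) Suppose that $V=M(c,h)$, and let $l$ be any prime divisor of $k$. For
a suitable $h'$, the highest weight vector of $V(c/l,h')$ has weight $h$
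for $\iota_l(d_0)$. It generates a copy of $V$ in $V(c/l,h')^{[l]}$, so
\eqref{star} holds. Now suppose that $V\ne M(c,h)$ and that $V$ embeds in
$Z^{[l]}$. The image of $u$ is killed by $\iota_l(Q_1)$, which is a
nonzero element of $U(\m)$ because $l\ge2$. By Lemma \ref{free}, $Z$ is
minimal. This proves (a).

(b) The module $Z$ in (a) would have central charge $c/l$.

(c) Assume \eqref{star}, and let $z\in Z$ be the image of $u$. Choose $a$
such that $V\ot V_{a/l,-1}$ is simple. The space $\sum_n\C d_{a+ln}$ is a
copy of $V_{a/l,-1}$ under $\iota_l(\Vir)$, and its action on $Z$ gives a
homomorphism $V\ot V_{a/l,-1}\to Z^{[l]}$. This homomorphism is nonzero.
Otherwise $z$ would be killed by all $d_{a+ln}$, and so by their iterated
brackets. These include nonzero multiples of all $d_{ln}$ with $n\neq0$,
and $V$ would be trivial. So the homomorphism is injective. This is
impossible, since the weight spaces of its source are infinite dimensional
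and those of $Z^{[l]}$ are not. \qed

\begin{rem}
The automorphism $d_n\mapsto-d_{-n}$, $C\mapsto-C$ commutes with
$\iota_k$, so Theorem \ref{main} also covers lowest weight modules. For
$k\ge2$ the module $I_k(V'_{\alpha,\beta})$ is never simple, because
$v_n\mapsto v_{kn}$ gives a nonzero homomorphism from it to
$V_{k\alpha,\beta}$, or to $V'_{0,0}$ when $\alpha=\beta=0$. By \cite{M},
this decides the simplicity of $I_k(V)$ for every simple weight module $V$
with finite dimensional weight spaces.
\end{rem}

\section{Tensor products}

In this section $V=V(c,h)$ and $E=V'_{\alpha,\beta}$, and $S$ is a simple
submodule of $V\ot E$.

\medskip
\noindent\textbf{\emph{Proof of Theorem \ref{tensor}.}}
\emph{Necessity.} Suppose that $I_k(V)$ is not simple, so that
\eqref{star} holds. The map $v_n\mapsto v_{ln}$ embeds $E$ in $E_1^{[l]}$,
where $E_1$ is $V_{l\alpha,\beta}$ or $V'_{0,0}$. We obtain a nonzero
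homomorphism $I_l(S)\to Z\ot E_1$. For a weight vector $x\in Z\ot E_1$,
the weight spaces of $U(\Vir_+)x$ have bounded dimension. But for
$0\ne s\in S$, the vectors $d_{1+li}d_{1+lj}s$ with $0\le i\le j$ are
linearly independent in $I_l(S)$. So the homomorphism is not injective,
and neither $I_l(S)$ nor $I_k(S)$ is simple.

Next suppose that $I_k(V)$ is simple and $(\alpha,\beta)=(a/k,-1)$. Then
$S\subseteq\p_a\ot V$, and $\mu$ gives a nonzero homomorphism
$I_k(S)\to I_k(V)$. If $I_k(S)$ were simple, this would be an isomorphism.
However, as in \eqref{pbw}, the module $I_k(S)^{[k]}$ embeds in
$\bigoplus_{e\ge1}P_e\ot V$. By Lemma \ref{nonzero} it has no nonzero
vector killed by $D_m$ for all large $m$, whereas $u\in I_k(V)$ is such a
vector.

\emph{Sufficiency.} Assume that $I_k(V)$ is simple and that
$(\alpha,\beta)\neq(a/k,-1)$ for $0<a<k$. Since
$I_k(S)\cap(V\ot E)=S$, it is enough to show that every nonzero submodule
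$N$ of $I_k(V\ot E)$ meets $V\ot E$. Suppose that $N\cap(V\ot E)=0$. We
repeat the argument of Sect.~2 with one additional letter $*$.

Put $(\alpha_*,\beta_*)=(\alpha,\beta)$, and regard $V_{\alpha,\beta}$ as
a free $\C[w^{\pm1}]$-module by $w^nv_0=v_n$. For $e\ge1$, replace $P_e$
by
$$
P_e'=\bigoplus_{i=1}^e\p^{\ot(i-1)}\ot V_{\alpha,\beta}\ot\p^{\ot(e-i)}.
$$
Its $A_e$-basis $\ve_\ba$ is indexed by the words $\ba$ of length $e$ in
the letters $1,\dots,k-1,*$ that contain $*$ exactly once. The group
$\Sy_e$ permutes the factors, and \eqref{action} still holds. Let
$\mu:P'_e\ot V\to I_k(V\ot E)$ combine the factor $V_{\alpha,\beta}$ with
$V$ to give a vector of $V\ot E$, and then apply the other factors in
their order. Define $\Phi_e$ as before, with $X=I_k(V\ot E)/N$.

The pairs $(\alpha_a+\Z,\beta_a)$ are still distinct, so Lemma \ref{sep}
holds with the same proof. It implies that $\ker\Phi_1=0$, since otherwise
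$N$ would meet $V\ot E$.

We claim that $\ker\Phi_e\ne0$ for some $e$. By the PBW theorem, $N$
contains a vector $\sum_{s=1}^e\mu(f_s)$ with $f_s\in P_s'\ot V$ symmetric
and $\mu(f_e)\ne0$. If $\beta\ne0$, the proof of Lemma \ref{shift} applies
without change. Exactly one pair of variables acts on the factor $*$, so
the constant $(-4)^e$ becomes $2\beta(1-\beta)(-4)^{e-1}$, which is
nonzero. Moving the factor $*$ past another factor does not change $\mu$.
Thus $\Phi_e(f_e)=0$.

If $\beta=0$, we choose each $f_s$ with $*$ in the last place and
symmetric in the other places. We delete the variable $y_e$ from $\Theta$,
and we delete from \eqref{G} every linear factor that contains it. As
before, the $e-1$ pairs and the single variable $x_e$ must act on $e$
different factors, so the terms with $s<e$ vanish. By \eqref{pair}, a pair
acts as zero on $V_{\alpha,0}$. Hence $x_e$ acts on the last factor, where
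$D_m=w_e^m(w_e\partial_e+\alpha)$. The same computation, with $\Sy_{e-1}$
in place of $\Sy_e$, gives $\Phi_e((w_e\partial_e+\alpha)f_e)=0$. Here
$(w_e\partial_e+\alpha)f_e\neq0$. This is clear if $\alpha\ne0$. If
$\alpha=0$ it follows from $\mu(f_e)\ne0$, because $v_0$ has image zero in
$E$. The claim is proved.

Now take the smallest $e$ with $\ker\Phi_e\ne0$; then $e\ge2$. The kernel
contains some $\ve_\ba\ot V$. Moving $*$ to the end of $\ba$ only renames
the variables, so we may assume that $\ba=(a,\bb)$ with $a\ne*$. The map
$\psi(v)=\Phi_{e-1}(\ve_\bb\ot v)$ is injective and satisfies \eqref{rec}
and \eqref{cov}. Steps 1 and 2 of Proposition \ref{key} use nothing else,
so \eqref{star} holds. This contradicts the simplicity of $I_k(V)$. \qed

\section{Isomorphism}

In this section we distinguish the induced modules from one another and
from the known simple weight modules.

\medskip
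\noindent\textbf{\emph{Proof of Theorem \ref{iso}.}}
Only necessity needs proof. By \eqref{pbw} and Lemma \ref{nonzero}, $V$ is
exactly the set of vectors of $I_k(V)$ that are killed by $d_{kk'm}$ for
all large $m$. The same description gives $V'\subseteq I_{k'}(V')$. So an
isomorphism $I_k(V)\to I_{k'}(V')$ maps $V$ onto $V'$. In particular $V$
is stable under $d_{k'}$, which by the PBW theorem forces $k\mid k'$. By
symmetry $k=k'$. The isomorphism then restricts to an isomorphism
$V\cong V'$. \qed

\medskip
\noindent\textbf{\emph{Proof of Theorem \ref{growth}.}}
Say that a power series $f=\sum a_nz^n$ with $a_n\ge0$ has \emph{index}
$\gamma>0$ if $\log f(\exp(-\epsilon))\sim\pi^2\gamma/(6\epsilon)$ as
$\epsilon\to0^+$. By the Tauberian theorem of Hardy and Ramanujan
\cite{HR}, this implies that
$$
\log(a_0+\dots+a_n)\sim\pi\sqrt{2\gamma n/3}.
$$
Indices add under multiplication, and substituting $z^k$ for $z$ divides
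the index by $k$. The products $\prod_{i\ge1}(1-z^i)^{-1}$ and
$\prod_{i\ge2}(1-z^i)^{-1}$ have index $1$, so
$\prod_{k\nmid i}(1-z^i)^{-1}$ has index $1-1/k$.

Let $\chi_V(z)$ be the generating series of the dimensions of the levels
of a simple highest weight module $V$. If $V$ is not minimal, then by
Lemma \ref{free} its coefficients lie between those of the two products
of index $1$. So $\chi_V$ has index $1$. If $V$ is minimal and nontrivial
with $c=c_{p,q}$, then $\chi_V$ has index $1-6/(pq)$ by \cite{KW}.

(a) A simple weight module is generated by an eigenvector $x$ of $d_0$ and
$C$. By the PBW theorem, $\dim U_nx$ is at most the $n$-th partial sum of
the coefficients of $\prod_{i\ge1}(1-z^i)^{-2}$. Hence $\gamma\le2$. In
the same way, highest and lowest weight modules have $\gamma\le1$.

The intermediate series modules and the modules of \cite{CM,LLZ} are
subquotients of the modules $W\ot\C[t^{\pm1}]$ of \cite{LZ}, as is shown
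there. Here $W$ is a module over $\C[[s]]\frac d{ds}$ in which every
vector is killed by a subalgebra of finite codimension. The element $d_i$
sends $w\ot t^j$ to $w'\ot t^{i+j}$, where $w'$ is obtained from $w$ by
applying an element of $\C[[s]]\frac d{ds}$ plus a scalar. By the PBW
theorem, $\dim U_n(w\ot t^j)$ is bounded by a polynomial in $n$. Since
$U_n(x\ot y)\subseteq U_nx\ot U_ny$, every simple subquotient of the
tensor product of such a module with a highest or lowest weight module has
$\gamma\le1$. This includes the modules of \cite{Z,CGZ}.

(b) By the PBW theorem, $\dim U_nu$ is the $n$-th partial sum of the
coefficients of
$$
\chi_V(z^k)\prod_{k\nmid i}(1-z^i)^{-2}.
$$
Computing the index gives the two formulas. Both values exceed $1$, since
$pq\ge10$ for a nontrivial minimal module.

(c) Let $c\ne0$. The singular vector $d_{-1}u$ is one of the generators of
$J(kc,0)$, and $\varphi_n(d_{-1})=-\alpha-n-2$ when $\beta=-1$. So
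$V(kc,0)\ot V_{\alpha,-1}$ is simple for $\alpha\notin\Z$, by
\cite[Theorem 1]{CGZ}. By Theorem \ref{main}(c), $I_k(V(kc,0))$ is simple
for every $k\ge2$. For $c=0$, the Verma module $M(0,-1)$ has a singular
vector of level $4$, and the only minimal module of central charge $0$ is
trivial. So $I_k(V(0,-1))$ is simple by Theorem \ref{main}(a). Now let
$k\to\infty$ in (b). \qed

\section{Examples}

Theorem \ref{main}(c) is easy to apply. Suppose that $V=V(c,h)$ is
nontrivial and that $Qu\in M(c,h)$ is a singular vector of level $r\ge1$.
The equations $\varphi_n(Q_1)=\varphi_n(Q_2)=0$ imply $\varphi_n(Q)=0$.
For $\beta=-1$, the value $\varphi_n(Q)$ is a polynomial of degree $r$ in
$\alpha+n$. So the hypothesis of Theorem \ref{main}(c) holds at the prime
$l$ as soon as one of the classes $a/l+\Z$, $0<a<l$, contains no root of
this polynomial. This is automatic for $l>r+1$.

\begin{exa}
We have seen that $I_k(V(c,0))$ is simple for all $c\ne0$ and $k\ge2$.
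Suppose that $c$ is not of the form $c_{p,q}$. Then $J(c,0)$ is generated
by $d_{-1}u$. The elements $d_{-1}$ and $d_2$ generate the subalgebra
$\sum_{n\ge-1}\C d_n$, so
$$
I_k(V(c,0))\cong U\big/\big(Ud_{-k}+Ud_{2k}+U(C-c/k)\big).
$$
Thus the two elements $d_{-k}$ and $d_{2k}$ generate a maximal left ideal
of $U/(C-c/k)$. The simple quotient is induced from a one dimensional
module, and it has $\gamma=2-1/k$.
\end{exa}

\begin{exa}\label{two}
Let $\tau\ne0,\frac23$, and put $c=13-6\tau-6/\tau$ and
$h=\frac12-\frac34\tau$. Then $Q=d_{-1}^2+\tau d_{-2}$ gives a singular
vector. For $\beta=-1$ and $x=\alpha+n$ we have
$$
\varphi_n(Q)=x^2+(5-\tau)x+6-4\tau.
$$
Primes $l\ge5$ cause no difficulty. If there were roots in both
$\frac13+\Z$ and $\frac23+\Z$, their sum would show that $\tau\in\Z$. But
a monic integer polynomial has no such roots. Hence $I_k(V(c,h))$ is
simple for every odd $k\ge3$. It is also simple for even $k$, unless
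$\tau=(x+2)(x+3)/(x+4)$ for some $x\in\frac12+\Z$.
\end{exa}

\begin{exa}
Let $V$ be one of $V(\frac12,0)$, $V(\frac12,-\frac12)$ and
$V(\frac12,-\frac1{16})$. By \cite[Sect.~4]{CGZ}, the module
$V\ot V'_{\alpha,\beta}$ is simple unless $\beta$ is $\frac12$ or
$\frac{15}{16}$. So $I_k(V)$ is simple for every $k\ge2$. By Theorem
\ref{tensor}, $I_k(V\ot V'_{\alpha,\beta})$ is then simple whenever
$\beta\notin\{-1,\frac12,\frac{15}{16}\}$.
\end{exa}

\begin{exa}\label{LY}
The second condition in Theorem \ref{main}(a) is needed even for
nontrivial $V$. Take $k=2$ and $c=-\frac{44}5=c_{3,10}$, so that
$c/2=c_{2,5}$. This coincidence is familiar from the cyclic orbifold of
the Lee--Yang model; compare \cite{DEI}. The minimal modules of central
charge $c/2$ are $Z=V(-\frac{22}5,0)$ and $Z=V(-\frac{22}5,\frac15)$, and
both have $\gamma(Z)=\frac25$. A simple subquotient of $Z^{[2]}$ is a
highest weight module with $\gamma\le2\gamma(Z)<1$, so it is minimal.

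On $Z$ we have $\iota_2(d_0)=\frac12d_0+\frac{11}{40}$. Splitting the two
modules $Z^{[2]}$ by the parity of the level gives four nonzero summands.
Their weights are congruent modulo $\Z$ to the four elements of
$$
H=\Big\{\frac{11}{40},\ -\frac{49}{40},\ \frac38,\ -\frac18\Big\}.
$$
The minimal highest weights for $c_{3,10}$ are the elements of $H$
together with $0,\frac25,\frac15,-\frac35,-2$. Exactly one of them lies in
each of the four classes. So all simple subquotients of a summand are
isomorphic, and a vector of highest weight in the summand generates a
simple submodule. We conclude that $I_2(V(-\frac{44}5,h))$ is simple if
and only if $M(-\frac{44}5,h)$ is not simple and $h\notin H$. The value
$h=\frac{11}{40}$ is the case $\tau=\frac3{10}$, $x=-\frac32$ of Example
\ref{two}.
\end{exa}

One question remains. Theorem \ref{main} decides each case by a finite
computation, but it does not list the exceptions. The trivial module and
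the four modules of Example \ref{LY} are the only simple highest weight
modules we know that are not Verma modules and induce to a non-simple
module for some $k$. We have not been able to prove that there are no
others.

\end{document}
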